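# The small-mass limit of the stochastic wave equation in a magnetic field, with vanishing or zero friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Salins proved the Smoluchowski–Kramers approximation for a stochastic wave equation in a magnetic field, after adding a fixed friction $\varepsilon>0$. We let the friction depend arbitrarily on the mass $\mu$, or be zero. For nondegenerate trace-class noise, the approximation holds if and only if $\mu/\varepsilon\to0$. When $\varepsilon/\mu$ has a finite limit, the solution is instead described by a coupled pair of stochastic Schrödinger equations. For rougher additive noise we find the sharp threshold and rate; for space-time white noise the threshold is $\mu/\varepsilon^3\to0$. We also extend the fixed-friction theorem to multiplicative noise in every dimension, with a rate.

## 1. Introduction

Let $\mathcal O\subset\mathbb R^d$ be a bounded domain and let $H=L^2(\mathcal O;\mathbb R^2)=L^2(\mathcal O;\mathbb C)$, with norm $|\cdot|$. Let $\Lambda=-\Delta$ with Dirichlet conditions. Its eigenvalues are $0<\alpha_1\le\alpha_2\le\cdots$, with real orthonormal eigenfunctions $\varphi_j$. Let $\Pi_j$ be the projection onto $\mathbb C\varphi_j$, and let $H^s$ have norm $|x|_s=|\Lambda^{s/2}x|$.

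For stochastic integration, all Hilbert spaces are regarded as real, and $L_2$ denotes the Hilbert–Schmidt operators. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$.

In complex notation, the equation of [CS] with mass $\mu$, friction $\varepsilon$ and unit magnetic field is

$$\mu\,\partial_t^2u+a\,\partial_tu+\Lambda u=B(t,u)+\Sigma(t,u)\dot W,\qquad a=\varepsilon-i,\tag{1}$$

with $u(0)=u_0\in H$ and $\partial_tu(0)=v_0\in H^{-1}$. Call its mild solution $u^\varepsilon_\mu$. Let $u^\varepsilon$ be the mild solution of

$$a\,\partial_tu+\Lambda u=B(t,u)+\Sigma(t,u)\dot W,\qquad u(0)=u_0.\tag{2}$$

Fix $T>0$ and $\bar\varepsilon\ge1$. Throughout, $0<\mu\le1$ and $0\le\varepsilon\le\bar\varepsilon$. Constants $c,C>0$ never depend on $\mu$ or $\varepsilon$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and
$$|||V|||_p=\big\|\sup_{t\le T}|V(t)|\big\|_p .$$

### 1.1. Previous results

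Cerrai and Salins [CS] take Lipschitz coefficients and $\Sigma=GQ$, where $Q$ is bounded and diagonal with eigenvalues $\lambda_j$. They prove $|||u_\mu^\varepsilon-u^\varepsilon|||_p\to0$ as $\mu\to0$, for **fixed** $\varepsilon>0$ and without a rate, in two cases:

- additive noise with $\sum_j\lambda_j^2\alpha_j^{\delta-1}<\infty$ for some $\delta>0$;
- multiplicative noise when $d=1$.

For trace-class noise they then prove $u^\varepsilon\to u^0$ as $\varepsilon\to0$. This gives an iterated limit only.

Cerrai and Freidlin [CF] showed that the approximation fails at $\varepsilon=0$, already in finite dimensions. Later work with a magnetic field also takes the small-mass limit at fixed positive friction. Cerrai, Wehr and Zhu [CWZ] treat a particle in a variable field. Fukuizumi, Hoshino and Inui [FHI] treat renormalized polynomial nonlinearities with additive noise on the two-dimensional torus.

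Without a magnetic field and at fixed friction, Salins [S] allows multiplicative noise in all dimensions. In the same nonmagnetic setting, Bréhier and Lei [BL] obtain rates for additive noise, with the time supremum outside the expectation. For white noise in $d=1$, their strong rate is $\mu^{\kappa}$ for every $\kappa<1/4$.

I know of no earlier result that identifies the small-mass limit of (1) at $\varepsilon=0$, or determines how fast the friction may vanish.

### 1.2. Hypothesis

For $\sigma\in[0,1)$ we use the following condition.

**(A$_\sigma$)** The maps $B:[0,T]\times H\to H$ and $\Sigma:[0,T]\times H\to L_2(U,H^{-\sigma})$ are measurable and Lipschitz in the second variable, uniformly in $t$. Also $B(\cdot,0)$ and $\Sigma(\cdot,0)$ are bounded.

Thus (A$_0$) means trace-class noise. The additive hypothesis of [CS] with $\delta<1$ is (A$_{1-\delta}$).

For multiplicative noise, let $(e_j)$ enumerate the real basis $\{\varphi_j,i\varphi_j\}$, with eigenvalues $\alpha_j'$. Suppose $\sup_j|e_j|_{L^\infty}<\infty$, as on an interval or a box. Suppose that $G$ and $G^*$ map $L^\infty$ to $H$ with norm at most $K$. These are the two bounds used in the proofs of [CS], and they hold for multiplication by an $L^2$ function.

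The matrix $\langle Ge_j,e_l\rangle^2$ then has row and column sums at most $CK^2$. For $2<\nu\le\infty$, Hölder's inequality gives

$$\|GQ\|^2_{L_2(H,H^{-\sigma})}=\sum_{j,l}\lambda_j^2(\alpha'_l)^{-\sigma}\langle Ge_j,e_l\rangle^2\le CK^2\|\lambda\|_{\ell^\nu}^2\Big(\sum_l(\alpha_l')^{-\sigma/(1-2/\nu)}\Big)^{1-2/\nu}.$$

By Weyl's law this is finite when $\sigma>\frac d2(1-\frac2\nu)$. Apply it to $G(t,0)$ and to $G(t,x)-G(t,x')$. It follows that (A$_\sigma$) holds for some $\sigma<1$ in the one-dimensional setting of [CS]. It also holds for $d\ge2$ under the condition of [S], namely $\lambda\in\ell^\nu$ with $\nu<2d/(d-2)$.

### 1.3. New results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\mathcal W$ be a $U$-cylindrical white noise on $[0,\infty)\times\mathbb T$ with intensity $dt\,d\theta/2\pi$. Equivalently, $\mathcal W$ is a cylindrical Wiener process on $L^2(\mathbb T,\frac{d\theta}{2\pi};U)$. Its Itô isometry is

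$$\mathbb E\Big|\int_0^t\!\!\int_{\mathbb T}\Psi\,\mathcal W(ds,d\theta)\Big|^2=\mathbb E\int_0^t\!\!\int_{\mathbb T}\|\Psi(s,\theta)\|_{L_2}^2\frac{d\theta}{2\pi}\,ds .$$

For $\gamma\ge0$, consider the following system, in which $u_\theta=X+e^{i\theta}Y$:

$$\begin{aligned}
dX&=-i\Lambda X\,dt+i\int_{\mathbb T}\Big[B(t,u_\theta)\tfrac{d\theta}{2\pi}\,dt+\Sigma(t,u_\theta)\,\mathcal W(dt,d\theta)\Big],\\
dY&=(i\Lambda-\gamma)Y\,dt-i\int_{\mathbb T}e^{-i\theta}\Big[B(t,u_\theta)\tfrac{d\theta}{2\pi}\,dt+\Sigma(t,u_\theta)\,\mathcal W(dt,d\theta)\Big],
\end{aligned}\tag{3}$$

with $X(0)=u_0$ and $Y(0)=0$. Under (A$_0$) its coefficients are Lipschitz. It therefore has a unique continuous mild solution, and all the norms $|||(X,Y)|||_p$ are finite.

**Theorem 1 (zero and critical friction).** *Assume (A$_0$). Let $\mu_n\to0$ and $\varepsilon_n/\mu_n\to\gamma\in[0,\infty)$, where $\varepsilon_n=0$ is allowed. On the probability space of $\mathcal W$ there are cylindrical Wiener processes $W^n$ on $U$ such that the solutions of (1) driven by $W^n$ satisfy, for all $p<\infty$,*

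$$\mathbb E\sup_{t\le T}\big|u_{\mu_n}^{\varepsilon_n}(t)-X(t)-e^{it/\mu_n}Y(t)\big|^p\longrightarrow0 .$$

The law of $u_\mu^\varepsilon$ does not depend on the choice of driving Wiener process. So Theorem 1 describes this law asymptotically, in every Wasserstein distance of finite order on $C([0,T];H)$.

Even the slow component $X$ can differ in law from the formal limit $u^0$. Take $U=\mathbb R$, $B=0$, $\Sigma(t,x)=x$ and $\gamma=0$. By the Itô isometry, $\mathbb E|X|^2$ and $\mathbb E|Y|^2$ both have derivative $\mathbb E|X|^2+\mathbb E|Y|^2$. Hence
$$\mathbb E|X(t)|^2=\tfrac12(e^{2t}+1)|u_0|^2,\qquad\text{whereas}\qquad \mathbb E|u^0(t)|^2=e^t|u_0|^2 .$$

In the next two theorems, (1) and (2) are driven by the same $W$. Let $\bar u$ solve (2) with $\varepsilon=0$ and the noise term deleted. Call the noise *degenerate* if $\Sigma(t,\bar u(t))=0$ for almost every $t\le T$.

**Theorem 2 (sharp threshold for trace-class noise).** *Assume (A$_0$). Let $\mu_n\to0$ and $\varepsilon_n\in[0,\bar\varepsilon]$.*

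*(a) If $\varepsilon_n/\mu_n\to\infty$, or if the noise is degenerate, then $|||u_{\mu_n}^{\varepsilon_n}-u^{\varepsilon_n}|||_p\to0$ for all $p<\infty$. If also $\varepsilon_n\to\varepsilon\ge0$, both sequences converge to $u^\varepsilon$.*

*(b) In every other case, $u_{\mu_n}^{\varepsilon_n}-u^{\varepsilon_n}$ does not tend to zero even in probability in $L^2(0,T;H)$, and the laws of $u_{\mu_n}^{\varepsilon_n}$ are not tight on that space.*

To measure the effect of the initial data, put

$$\iota=\big|\min(1,\mu\Lambda^2,\mu\Lambda/\varepsilon)\,u_0\big|+\sqrt\mu\,|v_0|_{-1},$$

omitting the third entry of the minimum if $\varepsilon=0$. By dominated convergence, $\iota\to0$ as $\mu\to0$, uniformly in $\varepsilon$. If $u_0\in H^{1-\sigma}$, then $\iota^2\le C(\mu/\varepsilon)^{1-\sigma}$.

**Theorem 3 (rough noise).** *Let $0<\sigma<1$, $\varepsilon>0$ and $1\le p<\infty$.*

*(a) Under (A$_\sigma$), in any dimension and for every $\eta\in(0,1-\sigma)$,*
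$$|||u_\mu^\varepsilon-u^\varepsilon|||_p\le C\exp(C\varepsilon^{-C})\,(\mu^{\eta/2}+\iota).$$

*(b) Let $B$ be as in (A$_\sigma$). Let $\Sigma:U\to H$ be a constant bounded operator such that*
$$N(R):=\sum_{\alpha_j\le R}\|\Pi_j\Sigma\|_{L_2}^2\le CR^\sigma\qquad(R>0).$$
*Put $\Theta=\mu^{1-\sigma}/\varepsilon^{2-\sigma}$. If $\Theta\le1$, then*
$$|||u_\mu^\varepsilon-u^\varepsilon|||_p\le C(\sqrt\Theta+\iota).$$

*(c) If in (b) also $N(R)\ge cR^\sigma$ for large $R$, then for all values of $\Theta$,*
$$|||u_\mu^\varepsilon-u^\varepsilon|||_2\ge c\min(1,\sqrt\Theta)-C\iota .$$
*Thus, as $\mu\to0$, this error tends to zero if and only if $\Theta\to0$.*

Part (a) contains both fixed-friction theorems of [CS], removes the restriction $d=1$, and adds a rate. By (b), their additive theorem remains true whenever $\mu=o(\varepsilon^{1+1/\delta})$, for $\delta\in(0,1)$.

For space-time white noise on an interval, $\sigma=\frac12$ and the threshold is $\mu=o(\varepsilon^3)$. With zero initial data and $\mu\le\varepsilon^3$, the error is exactly of order $(\mu/\varepsilon^3)^{1/4}$.

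We claim no rate in Theorems 1 and 2, and no sharp threshold for multiplicative noise that is not trace class.

**Sources of ideas.** Splitting the solution into two oscillating components is standard for the nonrelativistic Klein–Gordon limit. Masmoudi and Nakanishi [MN] derive a deterministic coupled Schrödinger system in this way, and the characteristic roots below also appear in [FHI]. Averaging of oscillating diffusion coefficients goes back to Khasminskii [K]. Our coupling is related in spirit to Méléard's approximation of martingale measures by Brownian integrals [M].

## 2. Linear estimates

Fix $\alpha\ge\alpha_1$ and put $m=\mu\alpha$. Let $\omega\ge1$ be the unique solution of $(\omega^2-1)(1+\varepsilon^2/\omega^2)=4m$, and put $\rho=\varepsilon/\omega-i\omega$. Then $\rho^2=a^2-4m$. The roots of $\mu z^2+az+\alpha$ are

$$r=\frac{\rho-a}{2\mu}=-\frac{\omega-1}{2\mu}\Big(\frac\varepsilon\omega+i\Big),\qquad q=-\frac{\rho+a}{2\mu}=-\frac{\omega+1}{2\mu}\Big(\frac\varepsilon\omega-i\Big).$$

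Put $r_0=-\alpha/a$. Since $cm\le\omega^2-1\le4m$, we have

$$|\rho|\ge\max(1,c\sqrt{1+m}),\quad \operatorname{Re}q\le\operatorname{Re}r\le-\frac{c\varepsilon\alpha}{1+m},\quad \operatorname{Re}q\le-\frac{\varepsilon}{2\mu},\quad \operatorname{Re}r_0\le-c\varepsilon\alpha .\tag{4}$$

Also $|r|=2\alpha/|\rho+a|\le\alpha$ and $r-r_0=-\mu r^2/a$. Hence

$$|r-r_0|\le\mu\alpha^2,\qquad|\rho-a|\le2m.\tag{5}$$

Define

$$k(t)=\frac{e^{rt}-e^{qt}}{\rho},\quad \ell(t)=\frac{\rho+a}{2\rho}e^{rt}+\frac{\rho-a}{2\rho}e^{qt},\quad k_0(t)=\frac{e^{r_0t}}a,\quad D=k-k_0 .$$

Each function of $\alpha$ also denotes the corresponding function of $\Lambda$. For $dM=b\,dt+\Phi\,dW$, write $\kappa*M(t)=\int_0^t\kappa(t-s)\,dM(s)$. Let $M[u]$ correspond to $b=B(t,u)$ and $\Phi=\Sigma(t,u)$. The mild forms of (1) and (2) are

$$u_\mu^\varepsilon=\ell u_0+\mu kv_0+k*M[u^\varepsilon_\mu],\qquad u^\varepsilon=e^{r_0t}u_0+k_0*M[u^\varepsilon].$$

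**Lemma 4.** *The function $f(t)=\ell(t)u_0+\mu k(t)v_0-e^{r_0t}u_0$ satisfies $\sup_{t\le T}|f(t)|\le C\iota$. For $\varepsilon>0$ and $\sigma,\eta\in[0,1]$,*

$$\int_0^\infty|D(t)|^2dt\le\frac{C\mu}{\varepsilon^2}\min\Big(1,\frac{\varepsilon}{\mu\alpha}\Big),\tag{6}$$

$$\alpha^\sigma|D(t)|^2\le C(\mu/\varepsilon)^\eta(\varepsilon t)^{-\sigma-\eta}.\tag{7}$$

*Proof.* By (4) and (5),
$$|e^{rt}-e^{r_0t}|\le\min(2,\mu\alpha^2t)\,e^{-c\varepsilon\alpha t/(1+m)}.$$
For $m\le1$ this is at most $C\min(1,m/\varepsilon)e^{-c\varepsilon\alpha t}$, after decreasing $c$. For $m\ge1$ we have $\min(1,m/\varepsilon)\ge1/\bar\varepsilon$. So for all $m$ and all $t\le T$,
$$|e^{rt}-e^{r_0t}|\le C\min(1,\mu\alpha^2,m/\varepsilon).$$
Also $|\ell-e^{rt}|\le C\min(1,m)$ and $\mu|k|\le C\sqrt{\mu/\alpha}$. These bounds give the claim about $f$.

Next we show

$$|D(t)|^2\le\frac{Ce^{-c\varepsilon t/\mu}}{1+m}+C\min(1,m/\varepsilon)\,e^{-c\varepsilon\alpha t}.\tag{8}$$

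For $m\le1$, use the bound above on $e^{rt}-e^{r_0t}$, together with $|\rho^{-1}-a^{-1}|\le2m$ and $|e^{qt}|\le e^{-\varepsilon t/2\mu}$. For $m\ge1$, bound $k$ and $k_0$ separately by (4).

Integrating (8) gives (6). For (7), insert in (8) the inequalities $\alpha^\sigma/(1+m)\le\mu^{-\sigma}$, $\min(1,x)\le x^\eta$ and $e^{-cx}\le Cx^{-\sigma-\eta}$. ∎

We use the following maximal inequality [HS]. For a contraction $C_0$-semigroup $S$ on a Hilbert space and $p\ge2$, the stochastic convolution has a continuous version, and

$$\mathbb E\sup_{s\le t}\Big|\int_0^sS(s-\tau)\Phi\,dW\Big|^p\le C_p\,\mathbb E\Big(\int_0^t\|\Phi\|_{L_2}^2\,d\tau\Big)^{p/2},\tag{9}$$

where $C_p$ depends only on $p$. For $S=I$ this is the Burkholder–Davis–Gundy (BDG) inequality.

**Lemma 5.** *Let $\sigma\in[0,1)$ and $p>2/(1-\sigma)$, with $\varepsilon>0$ if $\sigma>0$. For $\kappa\in\{k,k_0\}$, the process $\kappa*M$ is continuous whenever the right side below is finite, and*

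$$\mathbb E\sup_{s\le t}|\kappa*M(s)|^p\le C\int_0^t\mathbb E\Big(|b|^p+\varepsilon^{-p\sigma/2}\|\Phi\|^p_{L_2(U,H^{-\sigma})}\Big)ds .$$

*For $\sigma=0$, the power of $\varepsilon$ is read as $1$.*

*Proof.* The drift bound follows from $|\kappa|\le2$. The kernel $\kappa$ is a sum of at most two terms $S(t)R$, where $S$ is one of the contraction semigroups $e^{rt},e^{qt},e^{r_0t}$ and $R$ is $\pm\rho^{-1}$ or $a^{-1}$. For $\sigma=0$, apply (9).

For $\sigma>0$, (4) gives $\|S(t)R\|_{H^{-\sigma}\to H}\le C(\varepsilon t)^{-\sigma/2}$, because $\alpha^\sigma|\rho|^{-2}\le C(\alpha/(1+m))^\sigma$. Choose $1/p<\beta<(1-\sigma)/2$. The factorization formula [DZ, Ch. 5] writes the stochastic convolution at time $s$ as

$$\frac{\sin\pi\beta}{\pi}\int_0^s(s-\tau)^{\beta-1}S(s-\tau)V_\beta(\tau)\,d\tau,\qquad V_\beta(\tau)=\int_0^\tau(\tau-s')^{-\beta}S(\tau-s')R\Phi(s')\,dW(s').$$

By Hölder's inequality, its supremum over $s\le t$ is at most $C\|V_\beta\|_{L^p(0,t;H)}$. Since $2\beta+\sigma<1$, the BDG and Young inequalities give the claim. ∎

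Under (A$_\sigma$), Picard iteration now gives unique continuous mild solutions, with all moments finite. Their laws do not depend on the choice of $W$. Gronwall's lemma gives

$$|||u^\varepsilon|||_p\le C\exp(C\varepsilon^{-p\sigma/2}).\tag{10}$$

Subtracting the mild equations,

$$u_\mu^\varepsilon-u^\varepsilon=f+D*M[u^\varepsilon]+k*\big(M[u_\mu^\varepsilon]-M[u^\varepsilon]\big).\tag{11}$$

So, again by Gronwall's lemma,

$$|||u_\mu^\varepsilon-u^\varepsilon|||_p\le C\exp(C\varepsilon^{-p\sigma/2})\big(\iota+|||D*M[u^\varepsilon]|||_p\big).\tag{12}$$

If $\Sigma$ is constant, the last term of (11) has no stochastic part, and the exponential factor in (12) can be dropped.

It suffices to prove all upper bounds for large $p$, and we do so.

## 3. Proof of Theorem 1

Fix $p>2$. A subscript $n$ refers to the parameters $(\mu_n,\varepsilon_n)$.

### Step 1. The coupling

Let $h=2\pi\mu_n$ be the period of gyration, and let $\lfloor t\rfloor$ be the largest multiple of $h$ not exceeding $t$. Define

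$$E_t=\big([0,\lfloor t\rfloor)\times\mathbb T\big)\ \cup\ \big([\lfloor t\rfloor,\lfloor t\rfloor+h)\times[0,(t-\lfloor t\rfloor)/\mu_n)\big).$$

During each period, $E_t$ sweeps out the next time slab in the angular direction. The sets $E_t$ increase with $t$, and $E_t$ has measure $t$ for $dt\,d\theta/2\pi$.

Put $W^n_t(e)=\mathcal W(\mathbf 1_{E_t}e)$ for $e\in U$. Let $\mathcal F^n_t$ and $\mathcal G_t$ be the completed $\sigma$-fields generated by $\mathcal W$ on $E_t$ and on $[0,t]\times\mathbb T$, respectively. White noise on disjoint sets is independent. Hence $W^n$ is a cylindrical $(\mathcal F^n_t)$-Wiener process on $U$. Moreover $\mathcal F^n_{lh}=\mathcal G_{lh}$ for every integer $l\ge0$.

Let $\Psi(\theta)$ be a $\mathcal G_{lh}$-measurable function with Hilbert–Schmidt values, square integrable on $\Omega\times\mathbb T$. Then

$$\int_{lh}^{(l+1)h}\Psi(s/\mu_n)\,dW^n(s)=\int_{lh}^{(l+1)h}\!\!\int_{\mathbb T}\Psi(\theta)\,\mathcal W(ds,d\theta).\tag{13}$$

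For step functions of $\theta$, this follows from
$$E_{lh+\mu_n\theta_2}\setminus E_{lh+\mu_n\theta_1}=[lh,(l+1)h)\times[\theta_1,\theta_2).$$
The general case follows by density, because each side of (13) has second moment $h\,\mathbb E\int_{\mathbb T}\|\Psi\|_{L_2}^2\frac{d\theta}{2\pi}$.

### Step 2. An exact splitting

Let $u_n$ solve (1) with noise $W^n$. Put $y_n=\frac{\rho-a}{2\rho}u_0-\frac\mu\rho v_0$ and $x_n=u_0-y_n$. Define

$$X_n(t)=e^{rt}x_n+\rho^{-1}(e^{r\cdot}*M[u_n])(t),$$
$$Y_n(t)=e^{-it/\mu_n}\Big(e^{qt}y_n-\rho^{-1}(e^{q\cdot}*M[u_n])(t)\Big).$$

The mild equation says exactly that $u_n=X_n+e^{it/\mu_n}Y_n$. So it suffices to show that $Z_n=(X_n,Y_n)$ converges to $Z=(X,Y)$.

Let $\mathbf H=H\times H$, and let $\mathcal E$ be the separable Banach space $C(\mathbb T;\mathbf H\times L_2(U,\mathbf H))$. For an $\mathbf H$-valued process $V=(x,y)$, put $w=x(t)+e^{i\theta}y(t)$ and define the $\mathcal E$-valued process $F[V]=(F^1,F^2)$ by

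$$F^1(t,\theta)=\big(B(t,w),-e^{-i\theta}B(t,w)\big),\qquad F^2(t,\theta)=\big(\Sigma(t,w),-e^{-i\theta}\Sigma(t,w)\big).$$

By (A$_0$), $\|F[V](t)-F[V'](t)\|_{\mathcal E}\le C|V(t)-V'(t)|$.

Introduce the contraction semigroups
$$S_n(t)=\operatorname{diag}\big(e^{rt},e^{(q-i/\mu_n)t}\big),\qquad S(t)=\operatorname{diag}\big(e^{-i\Lambda t},e^{(i\Lambda-\gamma)t}\big).$$
We have $q-i/\mu_n=-\varepsilon_n/\mu_n-r$ and $\varepsilon_n\to0$. By (5), on each mode the generator $A_n$ of $S_n$ converges to that of $S$, and $\rho_n^{-1}\to i$. By (4), (5) and dominated convergence, $z_n=(x_n,y_n)\to z=(u_0,0)$ in $\mathbf H$.

Let $\mathbb L=L^p(\Omega\times[0,T];\mathcal E)$. For $F\in\mathbb L$ progressive with respect to $\mathcal F^n$, respectively $\mathcal G$, define

$$I_nF(t)=\rho_n^{-1}\int_0^tS_n(t-s)\big[F^1(s,s/\mu_n)\,ds+F^2(s,s/\mu_n)\,dW^n(s)\big],$$

$$IF(t)=i\int_0^t\!\!\int_{\mathbb T}S(t-s)\big[F^1(s,\theta)\tfrac{d\theta}{2\pi}\,ds+F^2(s,\theta)\,\mathcal W(ds,d\theta)\big].$$

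Then
$$Z_n=S_nz_n+I_nF[Z_n],\qquad Z=Sz+IF[Z].$$
By (9),

$$|||I_nF|||_p\le C\|F\|_{\mathbb L},\qquad|||IF|||_p\le C\|F\|_{\mathbb L},\tag{14}$$

and the same bounds hold on each interval $[0,t]$.

### Step 3. Averaging

**Lemma 6.** *Let $F_n$ be $\mathcal F^n$-progressive and $F$ be $\mathcal G$-progressive. If $F_n\to F$ in $\mathbb L$, then $|||I_nF_n-IF|||_p\to0$.*

*Proof.* Consider finite sums $\tilde F$ of processes $\xi\,\mathbf 1_{[s_1,s_2)}(t)\,\psi$. Here $\xi$ is real, bounded and $\mathcal G_{s_1}$-measurable, and $\psi\in\mathcal E$ has range in finitely many modes of $\Lambda$. These sums are dense among the $\mathcal G$-progressive elements of $\mathbb L$. Indeed, elementary processes are dense, and the spectral projections converge strongly on $\mathcal E$ because $\mathbb T$ is compact.

Given $\tilde F$, define $\tilde F_n$ by rounding each $s_1,s_2$ up to a multiple of $h$. Then $\tilde F_n$ is progressive for both filtrations, and $\tilde F_n\to\tilde F$ in $\mathbb L$. By (14),

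$$\limsup_n|||I_nF_n-IF|||_p\le2C\|F-\tilde F\|_{\mathbb L}+\limsup_n|||I_n\tilde F_n-I\tilde F|||_p .$$

It remains to show that the last term is zero. Let $L_n$, $L_n'$ and $L$ be the integrals defining $I_n\tilde F_n$, $I\tilde F_n$ and $I\tilde F$, with the semigroups and the prefactors $\rho_n^{-1}$ and $i$ omitted.

On $[lh,(l+1)h)$, the $\mathcal E$-valued process $\tilde F_n$ is constant in time and $\mathcal G_{lh}$-measurable. So $L_n=L_n'$ at all multiples of $h$ in $[0,T]$. This follows from (13) for the stochastic parts, and from the substitution $\theta=s/\mu_n$ for the drifts.

The integrands are uniformly bounded. Applying BDG on each period and summing gives
$$|||L_n-L_n'|||_p^p\le C(T/h+1)h^{p/2}\to0 .$$
Also $|||L_n'-L|||_p\to0$ by BDG. Hence $|||L_n-L|||_p\to0$.

Only finitely many modes are involved, and integration by parts gives
$$I_n\tilde F_n(t)=\rho_n^{-1}\Big(L_n(t)+\int_0^tA_nS_n(t-s)L_n(s)\,ds\Big).$$
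The analogous formula holds for $I\tilde F$. The matrices $\rho_n^{-1}$ and $A_n$ converge on these modes, so the lemma follows. ∎

### Step 4. Conclusion

The process $Z$ need not be $\mathcal F^n$-adapted, but $Z_n^\flat(t)=Z(\lfloor t\rfloor)$ is. By path continuity and dominated convergence, $|||Z_n^\flat-Z|||_p\to0$. Write

$$Z_n-Z=(S_nz_n-Sz)+\big(I_nF[Z_n^\flat]-IF[Z]\big)+I_n\big(F[Z_n]-F[Z_n^\flat]\big).$$

The first term tends to zero uniformly on $[0,T]$, by contractivity and convergence on each mode. The second tends to zero by Lemma 6. Estimating the third by (14), we get, uniformly in $t\le T$,

$$\mathbb E\sup_{s\le t}|Z_n-Z|^p\le o(1)+C\int_0^t\mathbb E|Z_n(s)-Z(s)|^p\,ds .$$

Gronwall's lemma proves Theorem 1. ∎

## 4. Proof of Theorem 2

**Lemma 7.** *Let $p>2$ and $dM=b\,dt+\Phi\,dW$, with $(b,\Phi)$ progressive and in $L^p(\Omega\times[0,T];H\times L_2(U,H))$. Let $c_n,\zeta_n$ be functions of $\Lambda$ with $|c_n|\le1$ and $\operatorname{Re}\zeta_n\le0$. The following limits hold in $|||\cdot|||_p$.*

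*(i) If $c_n\to c_\infty$ and $\zeta_n\to\zeta$ on each mode, then $c_ne^{\zeta_n\cdot}*M\to c_\infty e^{\zeta\cdot}*M$.*

*(ii) If $\operatorname{Re}\zeta_n\to-\infty$ on each mode, then $c_ne^{\zeta_n\cdot}*M\to0$.*

*Proof.* By (9), these linear maps of $(b,\Phi)$ are uniformly bounded. By density and linearity, we may assume that $b$ and $\Phi$ are bounded and have range in one mode. Then (i) follows from
$$e^{\zeta_n\cdot}*M(t)=M(t)+\zeta_n\int_0^te^{\zeta_n(t-s)}M(s)\,ds .$$

For (ii), put $\nu_n=-\operatorname{Re}\zeta_n$ and $M_n(t)=\int_0^te^{-is\operatorname{Im}\zeta_n}\,dM(s)$. BDG gives $\|M_n(t)-M_n(s)\|_P\le C_P|t-s|^{1/2}$ for every $P$, uniformly in $n$. By Kolmogorov's criterion, the $C^{1/4}$ seminorm $[M_n]$ is bounded in $L^p$. Finally,

$$|e^{\zeta_n\cdot}*M(t)|=\Big|e^{-\nu_nt}M_n(t)+\nu_n\int_0^te^{-\nu_n(t-s)}\big(M_n(t)-M_n(s)\big)ds\Big|\le C\nu_n^{-1/4}[M_n].\qquad∎$$

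Write $u_n=u_{\mu_n}^{\varepsilon_n}$.

*Proof of (a).* By passing to subsequences, we may assume that $\varepsilon_n\to\varepsilon$ and $\varepsilon_n/\mu_n\to\gamma\in[0,\infty]$. Let $k^n$ and $k_0^n$ be the kernels for $(\mu_n,\varepsilon_n)$, and let $k_0$ be the kernel of (2) for $\varepsilon$.

Suppose first that $\gamma=\infty$. We have

$$u_n-u^\varepsilon=f_n+(k^n-k_0)*M[u^\varepsilon]+k^n*\big(M[u_n]-M[u^\varepsilon]\big),$$

where $f_n$ is the difference of the initial-data terms. It tends to zero uniformly, by Lemma 4 and dominated convergence over the modes.

By (4) and (5), on each mode $\rho_n\to\varepsilon-i$, $r_n\to-\alpha/(\varepsilon-i)$ and $\operatorname{Re}q_n\to-\infty$. So the second term tends to zero by Lemma 7. Lemma 5 with $\sigma=0$ and Gronwall's lemma now give $|||u_n-u^\varepsilon|||_p\to0$.

The same argument with $k_0^n$ in place of $k^n$ uses only Lemma 7(i), and does not involve $\mu_n$. It shows that

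$$\varepsilon_n\to\varepsilon\quad\Longrightarrow\quad|||u^{\varepsilon_n}-u^\varepsilon|||_p\to0.\tag{15}$$

This settles the case $\gamma=\infty$.

If $\gamma<\infty$, then $\varepsilon=0$ and, by assumption, the noise is degenerate. So $u^0=\bar u$, and $(\bar u,0)$ solves (3). Theorem 1 gives $|||u_n-\bar u|||_p\to0$ for the coupled solutions. Since $\bar u$ is deterministic, this statement depends only on the law of $u_n$. Together with (15), it proves (a).

*Proof of (b).* Now the noise is nondegenerate, and along a subsequence $\varepsilon_n/\mu_n\to\gamma<\infty$. Suppose that the laws of $u_n$ are tight on $L^2(0,T;H)$ along this subsequence.

Fix $t$ and define $J_nw=\int_0^te^{-is/\mu_n}w(s)\,ds$. The operators $J_n:L^2(0,T;H)\to H$ are uniformly bounded, and they tend to zero strongly by the Riemann–Lebesgue lemma. So they tend to zero uniformly on compact sets. By tightness, $J_nu_n\to0$ in law.

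On the other hand, Theorem 1 shows that $J_nu_n\to\int_0^tY(s)\,ds$ in law. Since $t$ is arbitrary and $Y$ is continuous, $Y\equiv0$ almost surely.

The martingale part of each $\Pi_jY$ must then vanish. Its quadratic variation is $\int_0^t\|\Pi_j\Sigma(s,X(s))\|_{L_2}^2ds$. So almost surely $\Sigma(s,X(s))=0$ for almost every $s$. The first equation of (3) then gives $X=\bar u$. Hence the noise is degenerate, a contradiction.

Finally, $u^{\varepsilon_n}\to u^0$ along the subsequence, by (15). So convergence of $u_n-u^{\varepsilon_n}$ to zero in probability would imply the tightness just excluded. ∎

## 5. Proof of Theorem 3

The Cauchy–Schwarz inequality on each mode and (6) give

$$\sup_{t\le T}\Big|\int_0^tD(t-s)b(s)\,ds\Big|^2\le\frac{C\mu}{\varepsilon^2}\int_0^T|b(s)|^2ds .\tag{16}$$

The next lemma handles the time supremum in the stochastic term.

**Lemma 8.** *Let $\vartheta=(1-\sigma)/4$ and $P\ge p\ge4/\vartheta$. Put*
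$$V(t)=\int_0^tD(t-s)\Phi(s)\,dW(s),\qquad K_\Phi=\sup_{t\le T}\big\|\,\|\Phi(t)\|_{L_2(U,H^{-\sigma})}\big\|_p .$$
*Then, with $C$ independent of $P$,*
$$|||V|||_p\le C\mu^{-4/(\vartheta P)}\sup_{t\le T}\|V(t)\|_P+C\frac\mu\varepsilon K_\Phi .$$

*Proof.* We have $k(0)=0$ and $|k|\le C(\mu\alpha)^{-1/2}$. Also $|k'|\le(|r|+|q|)/|\rho|\le C/\mu$. Extend $k$ by zero to negative times. Interpolating between the last two bounds gives
$$\alpha^{\sigma/2}|k(t+\tau)-k(t)|\le C\mu^{-1}\tau^{1-\sigma}.$$

For $k_0$, (4) and $|r_0|\le\alpha$ give
$$\alpha^{\sigma/2}|k_0(t)|\le C(\varepsilon t)^{-\sigma/2},\qquad\alpha^{\sigma/2}|k_0(t+\tau)-k_0(t)|\le C\tau^\vartheta(\varepsilon t)^{-\sigma/2-\vartheta}.$$

Since $\sigma+2\vartheta<1$, BDG yields
$$\|V(t+\tau)-V(t)\|_p\le C(\varepsilon\mu)^{-1}\tau^\vartheta K_\Phi .$$
As $\vartheta/2<\vartheta-1/p$, Kolmogorov's criterion bounds the $C^{\vartheta/2}$ seminorm of $V$ in $L^p$ by $C(\varepsilon\mu)^{-1}K_\Phi$.

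Take the grid of multiples of $\mu^{4/\vartheta}$ in $[0,T]$. Replacing the supremum of $|V|$ by its maximum on this grid costs at most $C\mu^2(\varepsilon\mu)^{-1}K_\Phi$ in $L^p$. The grid has at most $(T+1)\mu^{-4/\vartheta}$ points. Bounding the $P$-th power of the maximum by the sum over the grid proves the lemma. ∎

### Proof of (a)

Take $\Phi=\Sigma(t,u^\varepsilon(t))$. Choose $\eta<\eta'<1-\sigma$, and then $P\ge p$ with $4/(\vartheta P)\le(\eta'-\eta)/2$. By BDG, (7) and (10),

$$\sup_t\|V(t)\|_P^2\le C\Big(\frac\mu\varepsilon\Big)^{\eta'}\big(1+|||u^\varepsilon|||_P\big)^2\int_0^T(\varepsilon s)^{-\sigma-\eta'}ds\le C\exp(C\varepsilon^{-C})\,\mu^{\eta'} .$$

Lemma 8, (16) and (10) then give
$$|||D*M[u^\varepsilon]|||_p\le C\exp(C\varepsilon^{-C})\,\mu^{\eta/2}.$$
Inserting this in (12) proves (a).

### Proof of (b)

Put $w_j=\|\Pi_j\Sigma\|_{L_2}^2$. Summing over dyadic ranges of $\alpha_j$ gives

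$$\sum_jw_j\min(1,R/\alpha_j)\le CR^\sigma\qquad(R>0).\tag{17}$$

Dyadic summation also shows that (A$_{\sigma'}$) holds for $\sigma'=(1+\sigma)/2$. So the solutions exist, and Lemma 8 applies with $\sigma'$ in place of $\sigma$.

Let $g(t)=t^{(1-\sigma)/2}\varepsilon^{-\sigma/2}$. By (4) and (17),

$$\mathbb E\Big|\int_0^tk_0(t-s)\Sigma\,dW\Big|^2\le Ct\sum_jw_j\min\Big(1,\frac1{\varepsilon t\alpha_j}\Big)\le Cg(t)^2 .$$

Equivalence of Gaussian moments and Gronwall's lemma give

$$\|u^\varepsilon(t)\|_p\le C(1+g(t)).\tag{18}$$

Note that $\Theta=\varepsilon^{-\sigma}(\mu/\varepsilon^2)^{1-\sigma}$. So $\Theta\le1$ implies $\mu\le C\varepsilon^2$, and therefore

$$\frac\mu{\varepsilon^{2}}\,\varepsilon^{-\sigma}\le C\Theta,\qquad\frac\mu{\varepsilon^2}=\Theta\Big(\frac\mu\varepsilon\Big)^\sigma\le C\Theta\,\mu^{\sigma/2}.\tag{19}$$

By (16), (18) and the first bound in (19), the drift part of $D*M[u^\varepsilon]$ has $|||\cdot|||_p$ norm at most $C\sqrt\Theta$.

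The stochastic part $V(t)=\int_0^tD(t-s)\Sigma\,dW$ is centered Gaussian. By (6), by (17) with $R=\varepsilon/\mu$, and by the boundedness of $\Sigma$,

$$\mathbb E|V(t)|^2\le C\frac\mu{\varepsilon^2}\Big(\frac\varepsilon\mu\Big)^\sigma=C\Theta,\qquad\sup_{|x|\le1}\mathbb E\langle V(t),x\rangle^2\le C\frac\mu{\varepsilon^2}.$$

Gaussian concentration [LT, Ch. 3] states that a centered Gaussian vector $\xi$ satisfies
$$\|\xi\|_P\le\|\xi\|_2+C\sqrt P\sup_{|x|\le1}\|\langle\xi,x\rangle\|_2\qquad(P\ge2),$$
with $C$ universal. Take $P=p+\log(1/\mu)$. By the second bound in (19), $\|V(t)\|_P\le C\sqrt\Theta$.

For this $P$, the factor $\mu^{-4/(\vartheta P)}$ in Lemma 8 is bounded. Also $\mu/\varepsilon\le C\sqrt\Theta$ by (19). Hence $|||V|||_p\le C\sqrt\Theta$. Now (12), without its exponential factor, proves (b).

### Proof of (c)

The two bounds on $N$ give constants $K>1$ and $R_0$ such that $N(KR)-N(R)\ge R^\sigma$ for $R\ge R_0$. Let $0<t_0\le\min(1,T,1/(\bar\varepsilon R_0))$; it will be fixed below. Put

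$$t=\min(t_0,\mu/\varepsilon^2),\qquad R=\frac1{\varepsilon t}\ge R_0 .$$

We claim that, with $c$ independent of $t_0$,

$$\int_0^t|D(s)|^2ds\ge ct\qquad\text{for }R<\alpha\le KR.\tag{20}$$

Fix $\chi\in C_c^\infty(0,1)$ with integral $1$, and put $\psi(s)=\chi(s/t)e^{-r_0s}$. We have
$$\mu D''+aD'+\alpha D=-\mu r_0^2a^{-1}e^{r_0s},\qquad ar_0+\alpha=0 .$$
Multiply the first identity by $\psi$ and integrate by parts. This gives

$$-\frac{\mu r_0^2t}{a}=\int_0^tD(s)\,e^{-r_0s}\Big[\mu r_0^2\chi-\frac{2\mu r_0+a}{t}\chi'+\frac\mu{t^2}\chi''\Big](s/t)\,ds .$$

For the stated range of $\alpha$,
$$|e^{-r_0s}|\le e^{\varepsilon\alpha t}\le e^K,\qquad\alpha t\ge1/\bar\varepsilon,\qquad\mu\alpha^2t\ge\frac{\mu}{\varepsilon^2t}\ge1 .$$
So the factor multiplying $D(s)$ has modulus at most $C\mu\alpha^2$. The left side has modulus at least $c\mu\alpha^2t$. Hence $\int_0^t|D|\ge ct$, and (20) follows from the Cauchy–Schwarz inequality.

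Summing (20) with weights $w_j$ gives $\mathbb E|V(t)|^2\ge ctR^\sigma=c\,g(t)^2$. Now evaluate (11) at time $t$. Using $|k|\le2$, $|D|\le3$ and (18), we obtain

$$c\,g(t)\le\|V(t)\|_2\le C\,|||u_\mu^\varepsilon-u^\varepsilon|||_2+C\iota+Ct\,(1+g(t)),$$

with constants independent of $t_0$. Since $g(t)\ge c\sqrt t$, the last term is at most $C\sqrt{t_0}\,g(t)$. Fix $t_0$ small enough to absorb it on the left.

Finally, $g(t)^2=\Theta$ if $t=\mu/\varepsilon^2$, and $g(t)^2\ge t_0^{1-\sigma}\bar\varepsilon^{-\sigma}$ if $t=t_0$. In both cases $g(t)\ge c\min(1,\sqrt\Theta)$, which proves (c). ∎
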